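# A Short Proof of the Gregarious Univalence Criterion for Double Bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasekh, Van der Weide, Ahrens, and North proved that a locally univalent, vertically saturated, and weakly horizontally invariant Verity double bicategory is gregarious univalent exactly when its horizontal bicategory is globally univalent. We give a short proof of this criterion. Two applications of the interchange law show that pasting with a companion square is a bijection, and the theorem then follows by representability. The argument never composes companion pairs, and it needs neither strictification nor any computation with associators and unitors. It also shows that local univalence is only required in the vertical direction.

## 1 Introduction

This note concerns the relation between *gregarious univalence* of a double bicategory and *global univalence* of its horizontal bicategory. We first explain what makes the comparison laborious (1.1). We then state the result (1.2), outline the proof (1.3), and describe the earlier work on which it draws (1.4).

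### 1.1 The Cost of Weak Composition

A gregarious equivalence consists of a horizontal and a vertical adjoint equivalence that form a companion pair. To compare the two univalence conditions, one must recover the vertical half from the horizontal half.

Rasekh, Van der Weide, Ahrens, and North [13] do so by developing a theory of companions in Verity double bicategories. They show that companion pairs compose, that companions are unique, and that adjoint equivalences pass to companions [13, Example 8.2, Propositions 8.3 and 8.4]. The proofs are given in their Coq formalization.

Even for strict double categories, the equational proofs of such facts take several pasting calculations [16, §3]. One builds the two squares of a composite pair from $2\times2$ grids and checks their two equations. One then constructs a comparison cell between two companions and inverts it by means of a $2\times3$ grid. When both directions are weak, each of these pastings must be padded with associators and unitors, which must then be shown to cancel.

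We avoid this work by asking only that certain maps of squares be *bijections*. Whiskering with any invertible 2-cell is a bijection, so we never need to know which associators and unitors occur.

### 1.2 Main Results

We prove the following as Theorem 5.3.

> **Theorem.** Let $\mathsf B$ be a vertically saturated and weakly horizontally invariant Verity double bicategory whose vertical bicategory is locally univalent. Then $\mathsf B$ is gregarious univalent if and only if its horizontal bicategory is globally univalent.

This contains [13, Theorem 10.4], which also assumes that the horizontal bicategory is locally univalent.

We work in univalent foundations [17]. Apart from elementary type theory and the Yoneda lemma for 1-categories, we quote two standard facts. Both concern a single bicategory and involve no squares.

* **(E1)** If $f\cdot g\cong 1$ and $g\cdot f\cong 1$, then $f$ carries the structure of an adjoint equivalence [8, §1].
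* **(E2)** In a locally univalent bicategory, the type of adjoint equivalence structures on a given 1-cell is a proposition [1, §3].

From [13] we take only definitions.

### 1.3 A Diagrammatic Summary

The proof has the following shape. The interchange law is used only in the leftmost step.

$$
\text{sliding (4.2)}
\;\Longrightarrow\;
\left\{\begin{array}{l}
\text{companions of inverses are inverse (4.3)}\\
\text{companions are unique (4.4)}
\end{array}\right\}
\;\Longrightarrow\;
\text{Theorem 5.3}
$$

### 1.4 Related Work

The closest work is [13]. The theorem is due to its authors, as are the statements corresponding to our Propositions 4.3 and 4.4 and the plan of comparing the two types of equivalences. Double bicategories are due to Verity [18]. Gregarious univalence comes from [2], the term *gregarious* from Campbell [3], and weak horizontal invariance from Moser, Sarazola, and Verdugo [10].

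Companions were introduced by Grandis and Paré [7]. For strict and pseudo double categories, the bijection of Lemma 4.2 is well known, either as *sliding* [11, §1] or as the statement that companion squares are cartesian [15]; see also [6, Proposition 2.9]. In that setting it is standard to deduce uniqueness and compatibility with composition from the universal property [9; 12, Appendix A]. Ruit [14] proves a homotopy coherent uniqueness theorem for double Segal spaces. Fairbanks and Shulman [5] give a general theory of composition for doubly weak double categories. These correspond to double bicategories saturated in both directions, whereas the theorem assumes only one.

Our contribution is a proof of sliding in an arbitrary Verity double bicategory that needs no coherence calculation, and the resulting short proof of the theorem. The device that removes the calculation is the familiar two-out-of-six property [4].

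## 2 Verity Double Bicategories

In this section we fix notation and list the laws that we use. Composition is written in diagrammatic order, and $1$ denotes an identity 1-cell.

A **Verity double bicategory** $\mathsf B$ ([18, Definition 1.4.1], [13, Definition 7.1]) has the following data.

1. A **horizontal bicategory** $\mathsf H$ and a **vertical bicategory** $\mathsf V$ with the same objects.
2. Sets $\left(a\;{}^{f}_{g}\;b\right)$ of **squares**, with horizontal 1-cells $f,g$ as top and bottom, and vertical 1-cells $a,b$ as left and right side.
3. A **horizontal composition** $s\mid t$, with $s$ on the left, and a **vertical composition** $s/t$, with $s$ on top.
4. **Identity squares** $e_a:\left(a\;{}^{1}_{1}\;a\right)$ for horizontal composition and $i_f:\left(1\;{}^{f}_{f}\;1\right)$ for vertical composition.
5. **Whiskerings** $\tau\triangleleft s$ and $\tau\triangleright s$ of the left and right side by vertical 2-cells, and $\sigma\vartriangle s$ and $\sigma\mathbin{\triangledown}s$ of the top and bottom by horizontal 2-cells. These are contravariant on the left and top, and covariant on the right and bottom.

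Of the axioms, we need the following.

* **(L1)** Each whiskering is functorial in the 2-cell, and whiskerings of different sides commute.
* **(L2)** A whiskering of the shared side of $s\mid t$ may be moved from one factor to the other:
$$(\tau\triangleright s)\mid t=s\mid(\tau\triangleleft t).$$
A whiskering of any other side may be moved outside:
$$(\tau\triangleleft s)\mid t=\tau\triangleleft(s\mid t),\qquad s\mid(\tau\triangleright t)=\tau\triangleright(s\mid t),$$
$$(\sigma\vartriangle s)\mid(\sigma'\vartriangle t)=(\sigma\cdot\sigma')\vartriangle(s\mid t),$$
and likewise for $\triangledown$. Here $\sigma\cdot\sigma'$ is composition of 2-cells along an object. The transposed laws hold for $s/t$.
* **(L3)** The squares $(r\mid s)\mid t$ and $r\mid(s\mid t)$ differ by whiskering the top and bottom with associators. The squares $e_a\mid s$ and $s\mid e_b$ differ from $s$ by whiskering the top and bottom with unitors. The transposed laws hold for $s/t$.
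* **(L4)** We have $e_a/e_b=e_{a\cdot b}$, $\;i_f\mid i_g=i_{f\cdot g}$, $\;e_1=i_1$, and the **interchange law**
$$(s\mid s')/(t\mid t')=(s/t)\mid(s'/t').$$

**Definition 2.1.** We call $\mathsf B$ **vertically saturated** if, for all parallel vertical 1-cells $a$ and $b$, the map $\tau\mapsto\tau\triangleleft e_b$ is a bijection from the set of 2-cells $a\Rightarrow b$ to $\left(a\;{}^{1}_{1}\;b\right)$.

## 3 Universal Squares

We now isolate a property of squares that is unaffected by associators and unitors.

A **reindexing** is a map between sets of squares that is a composite of whiskerings by invertible 2-cells. By (L1), a reindexing is a bijection whose inverse is again a reindexing. We write $u\sim u'$ if some reindexing sends $u$ to $u'$. The unitors in (L3) depend only on the boundary of $s$, so

$$s\mapsto s\mid e_b\quad\text{and}\quad s\mapsto i_f/s\quad\text{are bijections.}\tag{1}$$

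**Definition 3.1.** A square $u:\left(c\;{}^{h}_{k}\;d\right)$ is **horizontally universal** if all the maps
$$\left(a\;{}^{f}_{g}\;c\right)\to\left(a\;{}^{f\cdot h}_{g\cdot k}\;d\right),\qquad s\mapsto s\mid u,$$
are bijections. It is **vertically universal** if all the maps
$$\left(a\;{}^{k}_{g}\;b\right)\to\left(c\cdot a\;{}^{h}_{g}\;d\cdot b\right),\qquad t\mapsto u/t,$$
are bijections.

**Example 3.2.** By (1), every $e_b$ is horizontally universal and every $i_f$ is vertically universal.

**Lemma 3.3.** *If $u\sim u'$ and $u$ is horizontally (vertically) universal, then so is $u'$.*

*Proof.* We may assume that $u'$ is obtained from $u$ by whiskering one side with an invertible 2-cell. If this is the side along which we paste, then by (L2) pasting with $u'$ is a reindexing followed by pasting with $u$. Otherwise, again by (L2), it is pasting with $u$ followed by a reindexing. In both cases it is a bijection. ∎

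## 4 Companion Pairs

In this section we show that companions give rise to universal squares, and we draw two consequences.

**Definition 4.1.** A **companion** of a horizontal 1-cell $h:x\to y$ is a vertical 1-cell $v:x\to y$ with squares
$$\eta:\left(v\;{}^{h}_{1}\;1\right),\qquad\varepsilon:\left(1\;{}^{1}_{h}\;v\right)$$
such that
$$\rho\triangleright\bigl(\lambda^{-1}\triangleleft(\varepsilon/\eta)\bigr)=e_v,\qquad
\rho\mathbin{\triangledown}\bigl(\lambda^{-1}\vartriangle(\varepsilon\mid\eta)\bigr)=i_h,\tag{2}$$
where $\lambda$ and $\rho$ are the left and right unitors. We write $\mathsf{Comp}(h)$ for the type of such triples $(v,\eta,\varepsilon)$.

The next lemma holds in every Verity double bicategory.

**Lemma 4.2 (Sliding).** *Let $(v,\eta,\varepsilon)$ be a companion of $h:x\to y$. For every vertical 1-cell $b:y\to z$, the square $\eta/e_b$ is horizontally universal.*

*Proof.* Fix $a$, $f$, and $g$, and consider the maps

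$$
\left(a\;{}^{f}_{g}\;v\cdot b\right)
\xrightarrow{\;\Phi\;}
\left(a\;{}^{f\cdot h}_{g\cdot 1}\;1\cdot b\right)
\xrightarrow{\;\Psi\;}
\left(1\cdot a\;{}^{f\cdot 1}_{g\cdot 1}\;v\cdot(1\cdot b)\right)
\xrightarrow{\;\Phi'\;}
\left(1\cdot a\;{}^{(f\cdot 1)\cdot h}_{(g\cdot 1)\cdot 1}\;1\cdot(1\cdot b)\right)
$$

given by
$$\Phi(s)=s\mid(\eta/e_b),\qquad\Psi(t)=(i_f\mid\varepsilon)/t,\qquad\Phi'(r)=r\mid(\eta/e_{1\cdot b}).$$
We must show that $\Phi$ is a bijection. The interchange law gives

$$
\Psi\Phi(s)=(i_f/s)\mid\bigl(\varepsilon/(\eta/e_b)\bigr),\qquad
\Phi'\Psi(t)=\bigl((i_f\mid\varepsilon)\mid\eta\bigr)/(t\mid e_{1\cdot b}).\tag{3}
$$

The two factors that do not involve $s$ or $t$ satisfy

$$
\begin{aligned}
\varepsilon/(\eta/e_b)&\;\sim\;(\varepsilon/\eta)/e_b\;\sim\;e_v/e_b\;=\;e_{v\cdot b},\\
(i_f\mid\varepsilon)\mid\eta&\;\sim\;i_f\mid(\varepsilon\mid\eta)\;\sim\;i_f\mid i_h\;=\;i_{f\cdot h}.
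\end{aligned}
$$

In each line the first step is (L3) and the last is (L4). The middle step is (2): the whiskerings occurring there do not touch the shared side, so they move outside by (L2).

By Example 3.2 and Lemma 3.3, the first of these factors is horizontally universal and the second is vertically universal. Hence, by (1) and (3), each of $\Psi\Phi$ and $\Phi'\Psi$ is a composite of two bijections. It follows that $\Psi$ has both a right and a left inverse. So $\Psi$ is a bijection, and therefore so is $\Phi$. ∎

We next restate the lemma in terms of presheaves. For a horizontal 1-cell $f:p\to x$ and a vertical 1-cell $b:x\to z$, let $P(f,b)$ be the presheaf
$$a\;\mapsto\;\left(a\;{}^{f}_{1}\;b\right)$$
on the hom-category $\mathsf V(p,z)$, on which 2-cells act by left whiskering. By (L1), replacing $f$ or $b$ by an isomorphic 1-cell yields an isomorphic presheaf.

If $v$ is a companion of $h$, then for all composable $f$ and $b$ we have
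$$P(f,\,v\cdot b)\;\cong\;P(f\cdot h,\,b).\tag{4}$$
Indeed, apply the bijection $\Phi$ with $g=1$, and then whisker the bottom with $1\cdot1\cong1$ and the right side with $1\cdot b\cong b$. These maps commute with left whiskering by (L2) and (L1).

Write $Y(b)$ for the presheaf represented by $b$. The map of Definition 2.1 is natural in $a$ by (L1), so vertical saturation gives
$$Y(b)\;\cong\;P(1,b).\tag{5}$$

**Proposition 4.3.** *Let $\mathsf B$ be vertically saturated, and let $v$ and $w$ be companions of $h:x\to y$ and $k:y\to x$, respectively. If $h\cdot k\cong1$, then $v\cdot w\cong1$.*

*Proof.* By (4) and (5), we have isomorphisms of presheaves on $\mathsf V(x,x)$:
$$Y(v\cdot w)\cong P(1,v\cdot w)\cong P(1\cdot h,w)\cong P(h,w\cdot1)\cong P(h\cdot k,1)\cong P(1,1)\cong Y(1).$$
The Yoneda lemma gives $v\cdot w\cong 1$. ∎

Recall that $\mathsf V$ is **locally univalent** if the canonical map from identities $a=b$ to invertible 2-cells $a\cong b$ is an equivalence for all parallel $a$ and $b$.

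**Proposition 4.4.** *Let $\mathsf B$ be vertically saturated and let $\mathsf V$ be locally univalent. Then $\mathsf{Comp}(h)$ is a proposition for every horizontal 1-cell $h$.*

*Proof.* Let $(v,\eta,\varepsilon)$ be a companion of $h$. Since $\eta\sim\eta/i_1=\eta/e_1$, Lemmas 4.2 and 3.3 show that $\eta$ is horizontally universal. Together with saturation, this shows that the map
$$\tau\;\mapsto\;(\tau\triangleleft e_v)\mid\eta\;=\;\tau\triangleleft(e_v\mid\eta),$$
defined on 2-cells $\tau:a\Rightarrow v$, is a bijection. By (L3) and (L1), it is the map $\tau\mapsto\tau\triangleleft\eta$ followed by a reindexing. So $\tau\mapsto\tau\triangleleft\eta$ is a bijection too, which means that $(v,\eta)$ represents $P(h,1)$.

If $(v',\eta',\varepsilon')$ is another companion, then $(v',\eta')$ represents the same presheaf. Hence there is an invertible $\tau:v\Rightarrow v'$ with $\tau\triangleleft\eta'=\eta$. By local univalence and path induction, we may assume that $v'$ is $v$ and that $\tau$ is the identity. Then $\eta'=\eta$.

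The second equation of (2) now gives $\varepsilon\mid\eta=\varepsilon'\mid\eta$, and universality of $\eta$ gives $\varepsilon=\varepsilon'$. The equations (2) are propositions because squares form sets, so the two companions are equal. ∎

## 5 Univalence and Weak Horizontal Invariance

We can now compare the two univalence conditions. Write $\mathsf{AdjEq}(x,y)$ for the type of adjoint equivalences from $x$ to $y$ in $\mathsf H$. The bicategory $\mathsf H$ is **globally univalent** if the canonical map $(x=y)\to\mathsf{AdjEq}(x,y)$ is an equivalence for all $x$ and $y$.

**Definition 5.1.** A **gregarious equivalence** from $x$ to $y$ consists of

1. a horizontal adjoint equivalence $h:x\to y$;
2. a companion $(v,\eta,\varepsilon)$ of $h$; and
3. an adjoint equivalence structure on $v$ in $\mathsf V$.

We denote the type of these by $\mathsf{GregEq}(x,y)$. The two identity adjoint equivalences on an object form a gregarious equivalence with $\eta=\varepsilon=e_1$, where (2) holds by (L3), (L4), and $\lambda_1=\rho_1$. We call $\mathsf B$ **gregarious univalent** if the resulting map $(x=y)\to\mathsf{GregEq}(x,y)$ is an equivalence for all $x$ and $y$.

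**Definition 5.2.** We call $\mathsf B$ **weakly horizontally invariant** if every horizontal adjoint equivalence has a companion.

**Theorem 5.3.** *Let $\mathsf B$ be vertically saturated and weakly horizontally invariant, and let $\mathsf V$ be locally univalent. Then the projection*
$$U:\mathsf{GregEq}(x,y)\to\mathsf{AdjEq}(x,y)$$
*is an equivalence for all $x$ and $y$. Consequently, $\mathsf B$ is gregarious univalent if and only if $\mathsf H$ is globally univalent.*

*Proof.* The fiber of $U$ over an adjoint equivalence $h$ is the type of companions $(v,\eta,\varepsilon)$ of $h$ equipped with an adjoint equivalence structure on $v$. This type is a proposition by Proposition 4.4 and (E2).

To see that it is inhabited, let $k$ be the adjoint inverse of $h$. By (E1), $k$ is an adjoint equivalence as well, so $h$ and $k$ have companions $v$ and $w$. Applying Proposition 4.3 to $(h,k)$ and to $(k,h)$ gives $v\cdot w\cong1$ and $w\cdot v\cong1$. By (E1), $v$ is an adjoint equivalence.

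All fibers of $U$ are therefore contractible, and $U$ is an equivalence. By path induction, the composite
$$(x=y)\longrightarrow\mathsf{GregEq}(x,y)\xrightarrow{\;U\;}\mathsf{AdjEq}(x,y)$$
is the canonical map. So the first map is an equivalence if and only if the canonical map is. ∎

**Remark 5.4.** By Proposition 4.4, it makes no difference to the theorem whether Definition 5.2 asks for a chosen companion or for the mere existence of one.

**Remark 5.5.** As observed in [13, Example 10.2], weak horizontal invariance is automatic when $\mathsf H$ is globally univalent, since induction on adjoint equivalences reduces it to the case of identities. To establish gregarious univalence, it therefore suffices to check vertical saturation, local univalence of $\mathsf V$, and global univalence of $\mathsf H$.

## 6 Conclusion

We derived the gregarious univalence criterion of [13], with one hypothesis fewer, from the fact that pasting with $\eta/e_b$ is a bijection (Lemma 4.2). Its proof lets identity 1-cells accumulate on the boundaries of squares and never cancels them, because it is enough that two consecutive composites be bijective. The two instances of interchange in (3) then replace the separate calculations for composing companions, comparing them, and transferring equivalences along them. The pentagon and triangle laws enter only through standard facts about a single bicategory.

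The proof has not been checked in a proof assistant. Formalizing it in UniMath is a natural next step.

## References

1. B. Ahrens, D. Frumin, M. Maggesi, N. Veltri, and N. van der Weide. Bicategories in univalent foundations. *Mathematical Structures in Computer Science* 31 (2021). arXiv:1903.01152.
2. B. Ahrens, P. R. North, M. Shulman, and D. Tsementzis. *The Univalence Principle*. arXiv:2102.06275.
3. A. Campbell. The gregarious model structure for double categories. Talk, 2020.
4. W. G. Dwyer, P. S. Hirschhorn, D. M. Kan, and J. H. Smith. *Homotopy Limit Functors on Model Categories and Homotopical Categories*. American Mathematical Society, 2004.
5. A. D. Fairbanks and M. Shulman. Doubly weak double categories. arXiv:2506.23651.
6. N. Gambino, R. Garner, and C. Vasilakopoulou. Monoidal Kleisli bicategories and the arithmetic product of coloured symmetric sequences. arXiv:2206.06858.
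7. M. Grandis and R. Paré. Adjoint for double categories. *Cahiers de Topologie et Géométrie Différentielle Catégoriques* 45 (2004).
8. N. Gurski. Biequivalences in tricategories. *Theory and Applications of Categories* 26 (2012). arXiv:1102.0979.
9. S. R. Koudenburg. On pointwise Kan extensions in double categories. arXiv:1402.0250.
10. L. Moser, M. Sarazola, and P. Verdugo. A model structure for weakly horizontally invariant double categories. arXiv:2007.00588.
11. R. Paré. Retrocells. arXiv:2306.06436.
12. E. Patterson. Transposing cartesian and other structure in double categories. arXiv:2404.08835.
13. N. Rasekh, N. van der Weide, B. Ahrens, and P. R. North. Insights from univalent foundations: a case study using double categories. *CSL 2025*, LIPIcs 326, Article 45. arXiv:2402.05265. Numbering refers to the arXiv version of February 2024.
14. J. Ruit. Homotopy coherent companionships and conjunctions. arXiv:2408.14335.
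15. M. Shulman. Framed bicategories and monoidal fibrations. *Theory and Applications of Categories* 20 (2008).
16. M. Shulman. Constructing symmetric monoidal bicategories. arXiv:1004.0993.
17. The Univalent Foundations Program. *Homotopy Type Theory: Univalent Foundations of Mathematics*. Institute for Advanced Study, 2013.
18. D. Verity. Enriched categories, internal categories and change of base. *Reprints in Theory and Applications of Categories* 20 (2011).
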